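# The small-mass limit of stochastic wave maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Smoluchowski–Kramers approximation for randomly forced, damped wave maps in every space dimension. The friction may depend pointwise on the solution and need not be symmetric. For compact homogeneous targets and finite-energy data, dissipative weak solutions converge along subsequences, globally in time, to weak martingale solutions of a stochastic harmonic map flow with an explicit noise-induced drift. For arbitrary compact targets and regular data, we obtain the optimal rate of convergence up to the blow-up time of the limit. In particular, we derive the stochastic Landau–Lifshitz–Gilbert equation from its inertial version.

## 1. Introduction

### 1.1 The problem

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$ and let $N\subset\mathbb R^n$ be a smooth compact submanifold without boundary. Write $P_p$ for the orthogonal projection onto $T_pN$, $\nabla^N$ for the Levi-Civita connection and $\mathrm{II}$ for the second fundamental form. The tension field of $u:\mathbb T\to N$ is $\tau(u)=\Delta u-\mathrm{II}(\partial_ju,\partial_ju)$. Repeated indices are summed, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb T)$.

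We study the wave map equation with mass $\varepsilon^2$:
$$\varepsilon^2\nabla^N_t\partial_tu+\gamma(x,u)\partial_tu=\tau(u)+f(x,u)+\sigma_k(x,u)\dot W_k.\tag{1}$$
The $W_k$ are independent Brownian motions. The coefficients $\gamma(x,p)\in\operatorname{End}(T_pN)$ and $f(x,p),\sigma_k(x,p)\in T_pN$ are smooth, and
$$\gamma\xi\cdot\xi\ge\gamma_0|\xi|^2\ \text{ with }\gamma_0>0,\qquad \sum_k\|\sigma_k\|_{C^l}^2<\infty\ \text{ for all }l.$$
For a function $X(x,p)$, we write $X(u)$ for $x\mapsto X(x,u(x))$. We often omit the argument $u$ of the coefficients.

Put $v=\varepsilon\partial_tu$, $a=\gamma^{-1}$ and $b_k=a\sigma_k$. For a bilinear map $B$ on tangent fields, define
$$\overline B=\sum_k\int_0^\infty B(e^{-r\gamma}\sigma_k,e^{-r\gamma}\sigma_k)\,dr.$$
Let $S=\overline{B_0}$, where $B_0(X,Y)=(\nabla^N_Ya)X$, and let $\widetilde S=S+\frac12\mathrm{II}(b_k,b_k)$. The limit of (1) will be the Itô equation
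$$du=\big[a(\tau(u)+f)+\widetilde S\,\big]dt+b_k\,dW_k.\tag{2}$$
Its Stratonovich form is $du=[a(\tau(u)+f)+S-\frac12\nabla^N_{b_k}b_k]\,dt+b_k\circ dW_k$.

If $X=e^{-r\gamma}\sigma_k$, then $\partial_r\mathrm{II}(aX,aX)=-2\,\mathrm{II}(X,aX)$. Hence
$$\widetilde S=\overline B\quad\text{whenever}\quad B(X,X)=(\nabla^N_Xa)X+\mathrm{II}(X,aX).\tag{3}$$

### 1.2 Previous results

For a single particle, the small-mass limit with state-dependent friction is due to Hottovy, McDaniel, Volpe and Wehr [HMVW]. On a manifold it is due to Birrell, Hottovy, Volpe and Wehr [BHVW]. For fields, the following results were known.

- **Linear targets, constant friction.** Convergence was proved by Cerrai and Freidlin [CF] and Salins [Sa]. Bréhier and Lei [BL] obtained strong rates $\varepsilon^\alpha$, for all $\alpha<1$, for semilinear equations with additive trace-class noise. They also treat rougher noise and weak errors.
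- **Linear targets, variable friction.** Cerrai and Xi [CXi] treated scalar equations, and Guelmame and Vovelle [GV] the scalar variational wave equation for $d=1$. Cerrai and Debussche [CD] treated systems whose friction matrix is a functional of $u$ that does not vary with $x$. Their limit theorem excludes pointwise friction $\gamma(u(x))$.
- **One nonlocal constraint.** Brzeźniak and Cerrai [BC] treated the constraint $\|u\|=1$.
- **Wave maps.** Jiang, Luo, Tang and Zarnescu [JLTZ] treated smooth deterministic maps into $S^2$. Cerrai and Xie [CXie] treated maps $\mathbb R\to S^2$ with the noise $(u\times\partial_tu)\circ dw$. That noise does no work, and the limit is deterministic.

For fixed mass, global weak solutions with homogeneous targets were constructed by Shatah [Sh], Freire [F] and, with noise, Brzeźniak and Ondreját [BO]. For general targets and $d\ge3$, their existence is open even without noise; see [GW].

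To my knowledge, the limit from (1) to (2) was not known for any curved target, even for $d=1$, $N=S^2$ and $\gamma=1$. The obstacle is that the noise injects energy at rate $\varepsilon^{-2}$. For linear targets, one recovers a uniform gradient bound by testing the equation against $u$. On a compact target there is no such multiplier.

### 1.3 New results

Our first theorem assumes:

**(H)** There is a linear space $\mathfrak g$ of skew-symmetric $n\times n$ matrices such that $\mathfrak gp=T_pN$ for every $p\in N$.

Spheres satisfy (H). So does every compact Riemannian homogeneous space, in an equivariant isometric embedding [MS]. For $\varphi\in H^1(\mathbb T;\mathfrak g)$, set
$$\mathcal T(u,\varphi)=\langle\partial_ju,(\partial_j\varphi)u\rangle .$$
For smooth $u$, skew-symmetry gives $\mathcal T(u,\varphi)=-\langle\tau(u),\varphi u\rangle$.

A **dissipative solution** of (1) on $[0,T]$ is an adapted pair $(u,v)$ on some filtered probability space carrying the $W_k$. Its paths are weakly continuous in $H^1\times L^2$, with $u\in N$ and $v\in T_uN$ almost everywhere, $\varepsilon\partial_tu=v$, and $(u,v)(0)=(u_0,v_0)$. For all smooth $\varphi:\mathbb T\to\mathfrak g$,
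$$d\langle v,\varphi u\rangle=\big[-\varepsilon^{-1}\mathcal T(u,\varphi)+\langle\varepsilon^{-1}f-\varepsilon^{-2}\gamma v,\varphi u\rangle\big]dt+\varepsilon^{-1}\langle\sigma_k,\varphi u\rangle dW_k.\tag{4}$$
Finally, the energy inequality
$$\tfrac12d\big(\|\nabla u\|^2+\|v\|^2\big)\le\Big[\langle\varepsilon^{-1}f-\varepsilon^{-2}\gamma v,v\rangle+\tfrac1{2\varepsilon^2}\sum_k\|\sigma_k\|^2\Big]dt+\varepsilon^{-1}\langle v,\sigma_k\rangle dW_k\tag{5}$$
holds almost surely when integrated from $0$ to any $t\le T$.

A **weak martingale solution** of (2) is an adapted $N$-valued process, on some such space, with paths in $C([0,T];L^2)\cap L^\infty(0,T;H^1)$. We require that the distribution $\tau(u)$ is a tangent field in $L^2((0,T)\times\mathbb T)$ and that (2) holds in $L^2$.

Let $\Xi(t,x,p)\in T_pN$ be the Ornstein–Uhlenbeck field obtained by freezing the position at $p$:
$$d\Xi=-\varepsilon^{-2}\gamma\,\Xi\,dt+\varepsilon^{-1}\sigma_k\,dW_k,\qquad\Xi(0)=0.\tag{6}$$

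**Theorem 1 (finite energy, global in time).** *Assume (H). Let $d\ge1$, $T>0$ and $u_0\in H^1(\mathbb T;N)$. Let $v_0^\varepsilon$ be tangent along $u_0$ and bounded in $L^2$.*

1. *For each $\varepsilon>0$, there is a dissipative solution with data $(u_0,v_0^\varepsilon)$.*
2. *For any family $(u^\varepsilon,v^\varepsilon)$ of such solutions, there are stopping times $\theta_\varepsilon\le T$ with $\mathbb P(\theta_\varepsilon<T)\le C\varepsilon$ such that, for all $q<\infty$,*
$$\limsup_{\varepsilon\to0}\ \mathbb E\Big(\sup_{t\le\theta_\varepsilon}\|\nabla u^\varepsilon\|^2+\varepsilon^{-2}\int_0^{\theta_\varepsilon}\|v^\varepsilon-\Xi(u^\varepsilon)\|^2dt\Big)^q<\infty.$$
3. *Every sequence $\varepsilon\to0$ has a subsequence along which $u^\varepsilon$ converges in law in $C([0,T];H^r)$, for every $r<1$. The limit $u$ is a weak martingale solution of (2) with $u(0)=u_0$, and $\sup_t\|\nabla u\|^2+\int_0^T\|\tau(u)\|^2dt$ has finite moments of all orders.*
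4. *If $d=1$, the whole family converges in law.*

We do not claim uniqueness of the limit for $d\ge2$. For regular data, however, the regular solutions converge without extraction, and (H) is unnecessary.

Write $\|\cdot\|_l$ for the $H^l$ norm. We write $Z_\varepsilon=O_{\mathbb P}(r_\varepsilon)$ if $\lim_{\lambda\to\infty}\limsup_{\varepsilon\to0}\mathbb P(|Z_\varepsilon|>\lambda r_\varepsilon)=0$.

**Theorem 2 (any target, optimal rate).** *Let $N$ be any compact target, or let $N=\mathbb R^n$ with coefficients bounded together with all their derivatives. Let $m>d/2+1$ be an integer and $s=m+2$. Let $u_0\in H^{s+1}(\mathbb T;N)$, and let $v_0^\varepsilon$ be tangent along $u_0$ and bounded in $H^s$.*

*Let $u^\varepsilon$ be the maximal $H^{s+1}\times H^s$ solution of (1), with lifetime $\zeta_\varepsilon$. Let $\bar u$ be the maximal $H^s$ solution of (2) with the same $u_0$ and the same noise, with lifetime $\zeta$. Then $\mathbb P(\zeta_\varepsilon\le T<\zeta)\to0$ for every $T$. On the event $\{T<\zeta\wedge\zeta_\varepsilon\}$, for all $q<\infty$,*
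$$\|u^\varepsilon-\bar u\|_{L^q(0,T;H^m)}=O_{\mathbb P}(\varepsilon),\qquad \sup_{t\le T}\|u^\varepsilon-\bar u\|_m=O_{\mathbb P}\big(\varepsilon|\log\varepsilon|^{1/2}\big).$$

Both rates are sharp. Take $N=\mathbb R$, $\gamma=1$, $f=0$, a single noise $\sigma_1=1$, and zero data. Then $u^\varepsilon-\bar u=-\varepsilon\Xi$, and $\Xi$ is a standard Ornstein–Uhlenbeck process run for time $T/\varepsilon^2$.

**Application to ferromagnets.** Let $N=S^2$, $\alpha>0$ and $\xi=h_k(x)W_k$, with $h_k:\mathbb T\to\mathbb R^3$. The inertial Landau–Lifshitz–Gilbert equation [CRW] with thermal field $\dot\xi$ is
$$\partial_tu=-u\times(\Delta u+\dot\xi)+\alpha\,u\times\partial_tu+\varepsilon^2u\times\partial_t^2u.$$
This is (1) with $\gamma=\alpha+p\times{}$ and $\sigma_k=P_ph_k$. The tensor $\gamma$ is parallel, so $S=0$. Also $\nabla^N_Y\sigma_k=-(h_k\cdot p)Y$. The limit in Theorems 1 and 2 is therefore
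$$du=aP_u(\Delta u\,dt+\circ\, d\xi)+\tfrac12a^2P_u\mathsf C(x)u\,dt,\qquad \mathsf C=h_k\otimes h_k .$$
This is the Stratonovich stochastic Landau–Lifshitz–Gilbert equation exactly when $\mathsf C(x)$ is a multiple of the identity for every $x$. Anisotropic noise leaves an additional torque.

### 1.4 Method

The key idea of [CD], which goes back to [PSV], is to add correctors in the fast velocity to a test function, so that the singular terms in Itô's formula cancel. We apply this idea to the Dirichlet energy of a weak solution. Correctors were used for a priori bounds in a kinetic problem in [DV].

The natural corrector is $-\varepsilon\langle\tau(u),a\Xi(u)\rangle$, but its time derivative is not defined in the energy class. The new step is to replace each tangent field by an infinitesimal isometry whose coefficients depend only on $u$ smoothed at scale $\varepsilon$. The conservation form of [Sh, F] then moves the missing derivative onto the smoothed factor. This costs a factor $\varepsilon^{-1}$, which is exactly what the friction can absorb.

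Throughout, $\varepsilon\le1$, and constants do not depend on $\varepsilon$ unless $\varepsilon$ is fixed.

## 2. Preliminaries

Let $\mathcal X$ be the space of tangent fields $X(x,p)$ in $H^{l_0}(\mathbb T\times N)$, with $l_0$ so large that $\mathcal X\subset C^3$. The maps $\gamma$ and $a$ act boundedly on $\mathcal X$. Differentiating the matrix exponential by Duhamel's formula gives $\|e^{-r\gamma}\|_{\mathcal X\to\mathcal X}\le C(1+r)^{l_0}e^{-\gamma_0r}$. Thus
$$|X|_{\mathcal X}^2=\int_0^\infty\|e^{-r\gamma}X\|_{H^{l_0}}^2dr$$
is an equivalent Hilbert norm, and $2(\gamma X,X)_{\mathcal X}=\|X\|^2_{H^{l_0}}\ge c|X|_{\mathcal X}^2$.

Equation (6) is a linear equation in $\mathcal X$. Put $\Theta=(1+|\Xi|_{\mathcal X}^2)^{1/2}$. For $q\ge2$, Itô's formula gives
$$d\Theta^q\le\varepsilon^{-2}(C_q-c_q\Theta^q)dt+\varepsilon^{-1}dM_q,\qquad d\langle M_q\rangle\le C_q\Theta^{2q-2}dt.$$
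This has three consequences.

- All moments of $\Theta(t)$ are bounded uniformly in $t$ and $\varepsilon$.
- At every stopping time bounded by $T$, we have $\mathbb E\Theta^6\le C\varepsilon^{-2}$. Hence $\mathbb P(\sup_{t\le T}\Theta\ge\varepsilon^{-1/2})\le C\varepsilon$.
- We have $c_4\int_0^T\Theta^4dt\le C_4T+1+\varepsilon M_4(T)$. Hence $\mathbb P(\int_0^T\Theta^4dt\ge L)\le C\varepsilon^2$ for $L=(C_4T+2)/c_4$.

Therefore
$$\theta=T\wedge\inf\Big\{t:\ \Theta(t)\ge\varepsilon^{-1/2}\ \text{ or }\ \int_0^t\Theta^4\ge L\Big\}\tag{7}$$
satisfies $\mathbb P(\theta<T)\le C\varepsilon$. This is the stopping time $\theta_\varepsilon$ of Theorem 1.

For a dissipative solution, define the $\mathfrak g$-valued momentum $\mathsf m$ by $\langle\mathsf m,\varphi\rangle=\langle v,\varphi u\rangle$. Since $|\mathcal T(u,\varphi)|\le C\|\nabla u\|\|\nabla\varphi\|$, equation (4) says that $\mathsf m$ is an Itô process in $H^{-1}$. It may therefore be paired with any Itô process in $H^1$. The other Itô formulas in Sections 3 and 4.1 are product rules between $\Xi$ and adapted families of linear or bilinear maps on $\mathcal X$ that are Lipschitz in time.

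We also use the following form of [DGT, Lemma 2.1], with $W$ viewed as a process in a weighted $\ell^2$ space.

**(SI)** Suppose that, in probability, $W^i\to W$ uniformly and the Hilbert–Schmidt integrands satisfy $G^i\to G$ in $L^2(0,T)$. Suppose that each integrand is predictable for a filtration in which its integrator is a Wiener process. Then $\int_0^\cdot G^idW^i\to\int_0^\cdot G\,dW$ in probability in $L^2(0,T)$.

## 3. The uniform energy estimate

### 3.1 Replacing tangent fields by infinitesimal isometries

By (H), the map $\mathfrak g\ni A\mapsto Ap$ has constant rank. Its pseudoinverse $\Omega_p:\mathbb R^n\to\mathfrak g$ is smooth in $p$ and satisfies $(\Omega_p\xi)p=P_p\xi$.

Let $\pi$ be the nearest-point retraction of a tubular neighbourhood onto $N$. Let $\chi$ be a cutoff supported in that neighbourhood and equal to $1$ near $N$. For $X\in\mathcal X$ and $q\in\mathbb R^n$, set
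$$\widehat X(x,q)=\chi(q)\,\Omega_{\pi(q)}X(x,\pi(q))\in\mathfrak g.$$
Then $\|\widehat X\|_{C^3}\le C|X|_{\mathcal X}$, and $\widehat X(x,p)p=X(x,p)$ for $p\in N$.

Let $J=e^{\varepsilon^2\Delta}$. It is a contraction on $L^2$ and $L^\infty$, and
$$\|u-Ju\|\le\varepsilon\|\nabla u\|,\qquad\|\nabla Jz\|_{L^r}\le C\varepsilon^{-1}\|z\|_{L^r}\quad(r=2,\infty).\tag{8}$$
For $u\in H^1(\mathbb T;N)$, put $E=1+\|\nabla u\|^2$ and define
$$\psi_X=\widehat X(\cdot,Ju),\qquad X^\sharp=\psi_Xu,\qquad\ell_X=\mathcal T(u,\psi_X).$$
These are linear in $X$, and $X^\sharp$ is tangent along $u$. For $z\in L^2$, define $\psi_X'[z]=D_q\widehat X(\cdot,Ju)Jz$ and
$$\ell_X'[z]=-\big\langle z,(\Delta\psi_X)u+(\partial_j\psi_X)\partial_ju\big\rangle+\langle\partial_ju,(\partial_j\psi_X)z\rangle+\mathcal T(u,\psi'_X[z]).$$

**Lemma 3.** *For $|X|_{\mathcal X}\le1$,*
$$\|X^\sharp-X(u)\|\le C\varepsilon E^{1/2},\quad\|X^\sharp\|_\infty\le C,\quad\|\nabla X^\sharp\|\le CE^{1/2},\quad|\ell_X|\le CE,\tag{9}$$
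$$|\ell_X'[z]|\le C\varepsilon^{-1}E^{1/2}\|z\|,\tag{10}$$
$$|\ell'_X[z]|\le C\big(E^{1/2}\|\nabla z\|+E\|z\|_\infty\big)\quad\text{if }z\in H^1\cap L^\infty.\tag{11}$$
*If $t\mapsto u(t)$ is bounded in $H^1$ and Lipschitz in $L^2$, then $\ell_X$ is Lipschitz in time and $\partial_t\ell_X=\ell'_X[\partial_tu]$.*

*Proof.* The chain rule gives the pointwise bounds
$$|X^\sharp-X(u)|\le C|u-Ju|,\qquad|\nabla\psi_X|\le C(1+|\nabla Ju|),$$
$$|\Delta\psi_X|\le C(1+|\nabla Ju|^2+|\Delta Ju|),\qquad|\nabla\psi'_X[z]|\le C\big((1+|\nabla Ju|)|Jz|+|\nabla Jz|\big).$$
The first two, together with (8), give (9).

Since $u$ is bounded, (8) also gives
$$\|\nabla\psi_X\|_\infty\le C\varepsilon^{-1},\qquad\|\Delta\psi_X\|\le C\varepsilon^{-1}E^{1/2},\qquad\|\nabla\psi_X'[z]\|\le C\varepsilon^{-1}\|z\|.$$
These prove (10).

For (11), integrate the first term of $\ell'_X[z]$ by parts to obtain $\langle\partial_jz,(\partial_j\psi_X)u\rangle$. Then use $\|\nabla\psi_X\|\le CE^{1/2}$ and $\|\nabla\psi'_X[z]\|\le C(E^{1/2}\|z\|_\infty+\|\nabla z\|)$.

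For the last claim, $\psi_X$ is bounded in $C^2$ and Lipschitz in time in $C^1$, with $\partial_t\psi_X=\psi'_X[\partial_tu]$. Mollify in space the two explicit factors $u$ in $\mathcal T(u,\psi_X)$, differentiate in time, and integrate by parts the term containing $\partial_j\partial_tu$. The resulting expression involves only $u$, $\nabla u$ and $\partial_tu$ in $L^2$, so the mollification can be removed. ∎

### 3.2 Proof of Theorem 1(2)

Let $(u,v)$ be a dissipative solution. Put $\eta=\Xi^\sharp$, $w=v-\eta$ and $\mathcal R=\psi'_\Xi[v]u+\psi_\Xi v$. The process $\psi_\Xi$ is an Itô process in $H^1$, and
$$d\eta=\big[\varepsilon^{-1}\mathcal R-\varepsilon^{-2}(\gamma\Xi)^\sharp\big]dt+\varepsilon^{-1}\sigma_k^\sharp dW_k.$$
Apply Itô's formula to $\langle v,\eta\rangle=\langle\mathsf m,\psi_\Xi\rangle$. Using (4) and $v\cdot\psi_\Xi v=0$, we get
$$\begin{aligned}d\langle v,\eta\rangle={}&\Big[-\varepsilon^{-1}\ell_\Xi+\langle\varepsilon^{-1}f-\varepsilon^{-2}\gamma v,\eta\rangle+\langle v,\varepsilon^{-1}\mathcal R-\varepsilon^{-2}(\gamma\Xi)^\sharp\rangle+\varepsilon^{-2}\langle\sigma_k,\sigma_k^\sharp\rangle\Big]dt\\&+\varepsilon^{-1}\big(\langle\sigma_k,\eta\rangle+\langle v,\sigma_k^\sharp\rangle\big)dW_k.\end{aligned}$$
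Subtract this from (5) and add Itô's formula for $\frac12\|\eta\|^2$. Integrated from $0$, the result is
$$\begin{aligned}\tfrac12d(E+\|w\|^2)\le{}&\Big[\varepsilon^{-1}\ell_\Xi-\varepsilon^{-2}\langle w,\gamma v-(\gamma\Xi)^\sharp\rangle+\varepsilon^{-1}\langle w,f-\mathcal R\rangle\\&\ \ +\tfrac1{2\varepsilon^2}\sum_k\|\sigma_k-\sigma_k^\sharp\|^2\Big]dt+\varepsilon^{-1}\langle w,\sigma_k-\sigma_k^\sharp\rangle dW_k.\end{aligned}\tag{12}$$

The singular term $\varepsilon^{-1}\ell_\Xi$ is removed by a corrector. Since $d(a\Xi)=-\varepsilon^{-2}\Xi\,dt+\varepsilon^{-1}b_kdW_k$, Lemma 3 gives
$$d(\varepsilon\ell_{a\Xi})=\big[-\varepsilon^{-1}\ell_\Xi+\ell'_{a\Xi}[v]\big]dt+\ell_{b_k}dW_k.\tag{13}$$

We now bound the remaining terms. Write
$$\gamma v-(\gamma\Xi)^\sharp=\gamma w+\gamma\big(\Xi^\sharp-\Xi(u)\big)+\big((\gamma\Xi)(u)-(\gamma\Xi)^\sharp\big).$$
By (9),
$$-\varepsilon^{-2}\langle w,\gamma v-(\gamma\Xi)^\sharp\rangle\le-\gamma_0\varepsilon^{-2}\|w\|^2+C\varepsilon^{-1}\Theta E^{1/2}\|w\|,$$
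$$\|f-\mathcal R\|\le C\Theta(\|w\|+\Theta),\qquad\varepsilon^{-2}\sum_k\|\sigma_k-\sigma_k^\sharp\|^2\le CE.$$
In (13), split $v=w+\eta$. Apply (10) to $w$, and (11) with (9) to $\eta$:
$$|\ell'_{a\Xi}[v]|\le C\varepsilon^{-1}\Theta E^{1/2}\|w\|+C\Theta^2E.$$

Set $G=E+\|w\|^2\ge1$. Adding (12) and (13) and using Young's inequality gives
$$\tfrac12G(t)+\varepsilon\ell_{a\Xi}(t)+\frac{\gamma_0}{2\varepsilon^2}\int_0^t\|w\|^2\le Z(t):=\tfrac12G(0)+C\int_0^t\Theta^4G+M(t).$$
Here $M$ is a continuous local martingale, and $d\langle M\rangle\le CG^2dt$ by (9).

For $t\le\theta$, we have $|\varepsilon\ell_{a\Xi}|\le C\varepsilon^{1/2}E$. Hence, for small $\varepsilon$,
$$\tfrac14G(t)+\frac{\gamma_0}{2\varepsilon^2}\int_0^t\|w\|^2\le Z(t)\qquad(t\le\theta).\tag{14}$$
It follows that $d\log Z\le C\Theta^4dt+Z^{-1}dM$ on $[0,\theta]$. The drift integrates to at most $CL$, and the martingale has quadratic variation at most $CT$. By the exponential martingale inequality, all moments of $\sup_{t\le\theta}Z$ are bounded uniformly in $\varepsilon$.

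Finally, (9) gives $\varepsilon^{-2}\|v-\Xi(u)\|^2\le2\varepsilon^{-2}\|w\|^2+C\Theta^2E$, and $\int_0^\theta\Theta^2\le L$. Together with (14), this proves Theorem 1(2). ∎

## 4. Identification of the limit

Put $z=\varepsilon^{-1}(v-\Xi(u))$, so that
$$v=\Xi(u)+\varepsilon z,\qquad\partial_tu=z+\varepsilon^{-1}\Xi(u).\tag{15}$$
By Section 3, $K_\varepsilon:=\sup_{t\le T}\|\nabla u\|^2+\int_0^T\|z\|^2dt$ and $\sup_{t\le T}\|w\|$ are $O_{\mathbb P}(1)$. Below, $o(1)$ denotes a real or $L^2$-valued process that tends to zero in probability, uniformly on $[0,T]$.

### 4.1 Correctors

**Lemma 4.** *If $B:\mathcal X\times\mathcal X\to C^1(\mathbb T\times N;\mathbb R^n)$ is bounded and bilinear, then*
$$\int_0^t\big(B(\Xi,\Xi)-\overline B\big)(u)\,dt'=o(1).$$

*Proof.* We may assume that $B$ is symmetric. Let $\mathcal P(X,Y)=\int_0^\infty B(e^{-r\gamma}X,e^{-r\gamma}Y)\,dr$. Then $2\mathcal P(\gamma X,X)=B(X,X)$ and $\mathcal P(\sigma_k,\sigma_k)=\overline B$. Therefore
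$$d\big[\varepsilon^2\mathcal P(\Xi,\Xi)(u)\big]=\big(\overline B-B(\Xi,\Xi)\big)(u)\,dt+\varepsilon D_p\mathcal P(\Xi,\Xi)(u)\,v\,dt+2\varepsilon\mathcal P(\Xi,\sigma_k)(u)\,dW_k.$$
On $\{\theta=T\}$, the bracket on the left is bounded by $C\varepsilon$. The second term on the right has $L^2$ norm at most $C\varepsilon\Theta^2(\Theta+\varepsilon\|z\|)$, so its integral is $O_{\mathbb P}(\varepsilon)$. The martingale is $O_{\mathbb P}(\varepsilon)$ by Doob's inequality. ∎

We apply this to $B_1(X,Y)=D_p(aX)Y$ and $B_2(X,Y)=P\,(D_pX)Y=\nabla_Y^NX$.

**The position.** By (6) and (15),
$$d\big[u+\varepsilon(a\Xi)(u)\big]=\big[z+B_1(\Xi,\Xi)(u)+\varepsilon D_p(a\Xi)(u)z\big]dt+b_kdW_k.$$
Since $\varepsilon\Theta=o(1)$ and $\varepsilon\int_0^t\Theta\|z\|=o(1)$, Lemma 4 yields
$$u(t)=u_0+\int_0^t\big(z+\overline{B_1}\big)dt'+\int_0^tb_kdW_k+o(1).\tag{16}$$

**The momentum.** Fix a smooth $\varphi:\mathbb T\to\mathfrak g$. The stochastic terms in (4) and (6) cancel in
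$$\varepsilon\,d\langle v-\Xi(u),\varphi u\rangle=\big[-\mathcal T(u,\varphi)+\langle f-\gamma z-D_p\Xi(u)v,\varphi u\rangle-\langle\Xi(u),\varphi v\rangle\big]dt.$$
The process on the left is bounded by $C\varepsilon(\|w\|+\Theta)$, so it is $o(1)$. Skew-symmetry gives $\langle\Xi(u),\varphi v\rangle=\varepsilon\langle\Xi(u),\varphi z\rangle$.

Define the tangent field $\tau_\varepsilon=\gamma z+\overline{B_2}-f$. Since $\varphi u$ is tangent, (15) and Lemma 4 give
$$\int_0^t\big[\mathcal T(u,\varphi)+\langle\tau_\varepsilon,\varphi u\rangle\big]dt'=o(1).\tag{17}$$

The Gauss formula gives $(B_1-aB_2)(X,X)=(\nabla^N_Xa)X+\mathrm{II}(X,aX)$. So $\overline{B_1}-a\overline{B_2}=\widetilde S$ by (3), and (16) becomes
$$u(t)=u_0+\int_0^t\big[a(\tau_\varepsilon+f)+\widetilde S\,\big]dt'+\int_0^tb_kdW_k+o(1).\tag{18}$$

### 4.2 Proof of Theorem 1(3)

We have $\int_0^T\|\tau_\varepsilon\|^2\le C(1+K_\varepsilon)$. By (18), the Burkholder–Davis–Gundy inequality and Kolmogorov's criterion, $u^\varepsilon$ is the sum of an $o(1)$ process and a process that is $O_{\mathbb P}(1)$ in $C^{1/4}([0,T];L^2)$. It is also $O_{\mathbb P}(1)$ in $L^\infty(0,T;H^1)$. Hence, along any sequence $\varepsilon\to0$, the laws of $u^\varepsilon$ are tight in $C([0,T];L^2)$. Those of $\tau_\varepsilon$ are tight in $H^{-1}((0,T)\times\mathbb T)$.

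Pass to a subsequence and apply Skorokhod's theorem. We may assume that $(u^\varepsilon,\tau_\varepsilon,W^\varepsilon,K_\varepsilon)\to(u,\tau_*,W,K)$ almost surely. The sequence $K_\varepsilon$ is then almost surely bounded. Consequently:

- $u^\varepsilon(t)\rightharpoonup u(t)$ in $H^1$ for each $t$;
- $u^\varepsilon\to u$ in $C([0,T];H^r)$ for all $r<1$, by interpolation;
- $\tau_\varepsilon\rightharpoonup\tau_*$ in $L^2((0,T)\times\mathbb T)$.

Smooth functions of $u^\varepsilon$ converge boundedly and in measure. Hence $\tau_*$ is tangent along $u$, and $a(u^\varepsilon)\tau_\varepsilon\rightharpoonup a(u)\tau_*$. Independence of the increments of $W^\varepsilon$ from the past passes to the limit. So $W$ is a Wiener process for the augmented filtration of $(u,W)$.

By (SI), equation (18) converges to (2) with $\tau_*$ in place of $\tau(u)$. In $\mathcal T(u^\varepsilon,\varphi)$, one factor converges weakly and the other strongly. So (17) gives
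$$\mathcal T(u,\varphi)=-\langle\tau_*,\varphi u\rangle$$
for almost every $t$ and, by density, for all $\varphi\in H^1(\mathbb T;\mathfrak g)$.

Take $\varphi=\Omega_u\phi$ with $\phi\in C^\infty(\mathbb T;\mathbb R^n)$, so that $\varphi u=P_u\phi$. For tangent $\xi$, we have $(D_pP\,\xi)\xi=\mathrm{II}(\xi,\xi)$. Therefore
$$-\langle\tau_*,\phi\rangle=\langle\partial_ju,\partial_j(P_u\phi)\rangle=\langle\partial_ju,\partial_j\phi\rangle+\int_{\mathbb T}\mathrm{II}(\partial_ju,\partial_ju)\cdot\phi\,dx.$$
Thus $\tau_*=\tau(u)$, and $u$ is a weak martingale solution.

Lower semicontinuity gives $\sup_t\|\nabla u\|^2+\int_0^T\|\tau(u)\|^2\le C(1+K)$. By part (2), $\mathbb E(K\wedge\lambda)^q=\lim\mathbb E(K_\varepsilon\wedge\lambda)^q$ is bounded independently of $\lambda$. So $K$ has finite moments of all orders. ∎

### 4.3 Proof of Theorem 1(4)

Let $d=1$ and let $u$ be a weak martingale solution. From $u_{xx}=\tau(u)+\mathrm{II}(u_x,u_x)$ we obtain
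$$\|u_x\|_\infty\le\|u_{xx}\|_{L^1}\le\|\tau(u)\|+C\|u_x\|^2,\qquad\|u_{xx}\|\le\|\tau(u)\|+C\|u_x\|\|u_x\|_\infty.$$
So $u\in L^2(0,T;H^2)$ almost surely.

Let $u$ and $\tilde u$ be solutions with the same data and noise. Put $e=u-\tilde u$ and $\Lambda=1+\|u\|_2+\|\tilde u\|_2$. Extend $a$ by the identity on normal vectors, so that it is uniformly positive on $\mathbb R^n$. One integration by parts gives
$$\langle e,a(u)\tau(u)-a(\tilde u)\tau(\tilde u)\rangle\le-c\|e_x\|^2+C\Lambda\|e\|\big(\|e_x\|+\|e\|_\infty\big)+C\Lambda^2\|e\|^2\le C'\Lambda^2\|e\|^2.$$
The other coefficients are Lipschitz. For large $C$, the process $\exp(-C\int_0^t\Lambda^2)\|e\|^2$ is therefore a nonnegative local supermartingale starting at zero. So $e=0$.

Pathwise uniqueness implies uniqueness in law, by the Yamada–Watanabe theorem [K]. All subsequential limits thus have the same law. ∎

## 5. Existence of dissipative solutions

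We prove Theorem 1(1) by a lattice approximation, since we need matrix friction and the inequality (5). Fix $\varepsilon$.

For $1/h\in\mathbb N$, identify lattice functions with functions that are constant on cubes of side $h$. Freeze the $x$-dependence of the coefficients on each cube. Let $\partial_j^h$ be the forward difference, and let $\nabla^h$ and $\Delta_h$ be the associated gradient and Laplacian.

**Data.** For $g\in L^2$ and $y\in[0,h)^d$, let $g^{h,y}$ be the step function that samples $g$ on the lattice shifted by $y$. The average over $y$ of $\|g^{h,y}\|^2$ equals $\|g\|^2$. By density of continuous functions, the average of $\|g^{h,y}-g\|^2$ tends to zero.

Sampling commutes with $\nabla^h$, and $\nabla^hu_0\to\nabla u_0$ in $L^2$. So suitable shifts give $TN$-valued data with $(u_0^h,\nabla^hu_0^h,v_0^h)\to(u_0,\nabla u_0,v_0)$ in $L^2$.

**Approximate solutions.** Consider the finite-dimensional system
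$$du=\varepsilon^{-1}v\,dt,\qquad dv=\varepsilon^{-1}\big[P_u\Delta_hu+\mathrm{II}(v,v)+f-\varepsilon^{-1}\gamma v\big]dt+\varepsilon^{-1}\sigma_kdW_k.$$
Its vector fields are tangent to the product of copies of $TN$, and its Stratonovich correction vanishes. It therefore preserves the constraints.

Itô's formula gives (5) as an equality, with $\nabla^h$ in place of $\nabla$. So the solution $(u^h,v^h)$ is global, and all moments of $K_h=\sup_{t\le T}(\|\nabla^hu^h\|^2+\|v^h\|^2)$ are bounded uniformly in $h$.

Let $\varphi^h$ be the cell average of $\varphi$, so that $\|\nabla^h\varphi^h\|\le\|\nabla\varphi\|$. The discrete product rule and skew-symmetry give
$$\langle\Delta_hu^h,\varphi^hu^h\rangle=-\langle\partial^h_ju^h,(\partial_j^h\varphi^h)u^h\rangle.$$
Thus (4) holds with $\partial_j^h$ and $\varphi^h$.

**Compactness.** By this discrete form of (4), the momenta $\mathsf m^h$ are bounded in probability in $L^\infty(0,T;L^2)\cap C^{1/4}([0,T];H^{-1})$. The maps $u^h$ are Lipschitz in time in $L^2$ with constant $\varepsilon^{-1}K_h^{1/2}$. They also satisfy $\|u^h(\cdot+y)-u^h\|^2\le C|y|K_h$ for $|y|\le1$. Hence $(u^h,\mathsf m^h)$ is tight in $C([0,T];L^2\times H^{-1})$.

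By Skorokhod's theorem, we may assume that $(u^h,\mathsf m^h,W^h,K_h)$ converges almost surely along a subsequence. For every $t$, we then have $\nabla^hu^h\rightharpoonup\nabla u$ and $\mathsf m^h\rightharpoonup\mathsf m$ in $L^2$. Since $v^h=\Omega_{u^h}^*\mathsf m^h$, we also have $v^h\rightharpoonup v:=\Omega_u^*\mathsf m$ for every $t$.

The pair $(u,v)$ is weakly continuous in $H^1\times L^2$, satisfies the constraints, and has $\varepsilon\partial_tu=v$. As in Section 4.2, $W$ is a Wiener process for the filtration of $(u,v,W)$.

**Passage to the limit.** The integrands in (4), and those in (5) other than $\langle\gamma v,v\rangle$, contain at most one weakly convergent factor. They converge for each $t$ and are bounded in terms of $K_h$. The stochastic integrals converge by (SI). The energy and $\int_0^t\langle\gamma v,v\rangle$ are lower semicontinuous.

This gives (4) and (5) for almost every $t$. Weak continuity extends both to every $t$. ∎

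## 6. Proof of Theorem 2

### 6.1 Local solutions

Extend $\gamma$ by $\gamma_0$ on normal vectors. Using $\pi$ and $\chi$, extend $\gamma$, $f$, $\sigma_k$ and $\mathrm{II}$ to all $p\in\mathbb R^n$, bounded together with their derivatives and with $\gamma\xi\cdot\xi\ge\gamma_0|\xi|^2$ on $\mathbb R^n$. Put
$$F=f-\mathrm{II}(\partial_ju,\partial_ju),\qquad\Gamma=\Delta u+F+\mathrm{II}(v,v).$$
Equation (1) becomes
$$du=\varepsilon^{-1}v\,dt,\qquad dv=(\varepsilon^{-1}\Gamma-\varepsilon^{-2}\gamma v)\,dt+\varepsilon^{-1}\sigma_kdW_k.\tag{19}$$
Its nonlinearities are Lipschitz on bounded sets, from $H^{s+1}\times H^s$ to $H^s$. Truncation and contraction give a unique maximal solution, whose norm is unbounded near a finite lifetime.

This solution stays in $TN$. To see this, fix $\varepsilon$ and put $\varrho(p)=p-\pi(p)$, $\rho=\varrho(u)$ and $\rho_1=D\varrho(u)v=\varepsilon\partial_t\rho$. Then $\varepsilon\,d\rho_1=(\Delta\rho+R_0)\,dt+D\varrho\,\sigma_kdW_k$, where
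$$R_0=(D^2\varrho+D\varrho\,\mathrm{II})(v,v)-(D^2\varrho+D\varrho\,\mathrm{II})(\partial_ju,\partial_ju)+D\varrho\,(f-\varepsilon^{-1}\gamma v).$$
Both $R_0$ and $D\varrho\,\sigma_k$ vanish when $u\in N$ and $v,\partial_ju$ are tangent. For the quadratic terms, this follows by differentiating $\varrho=0$ twice along a geodesic.

The triple $(u,v,\nabla u)-(\rho,\rho_1,\nabla\rho)$ is of this kind. After localization, $|R_0|$ and $\|(D\varrho\,\sigma_k)_k\|_{\ell^2}$ are therefore bounded by $C(|\rho|+|\rho_1|+|\nabla\rho|)$. The wave energy identity and Gronwall's lemma give $\rho=0$.

We use the inner product $\langle g,g'\rangle_l=\sum_{|\alpha|\le l}\langle\partial^\alpha g,\partial^\alpha g'\rangle$ and the Moser inequalities [T, Ch. 13]:
$$\|\partial^\alpha g\,\partial^\beta g'\|\le C\big(\|g\|_\infty\|g'\|_l+\|g\|_l\|g'\|_\infty\big)\quad(|\alpha|+|\beta|\le l),\tag{20}$$
and $\|\Phi(u)\|_l\le C(\|u\|_\infty)(1+\|u\|_l)$ for smooth $\Phi$. For $u$ in a bounded set of $H^m\subset W^{1,\infty}$ and $l\in\{m,s\}$, they give
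$$\langle v,\gamma v\rangle_l\ge\gamma_0\|v\|_l^2-C\|v\|_l\big(\|v\|_{l-1}+\|v\|_\infty(1+\|u\|_l)\big),\tag{21}$$
$$\langle y,a\Delta y\rangle_m\le-c\|y\|_{m+1}^2+C\|y\|_m^2,\tag{22}$$
$$\langle u,a\Delta u\rangle_s\le-c\|u\|_{s+1}^2+C(1+\|u\|_s^2).\tag{23}$$
Indeed, the principal terms are controlled by the positivity of $\gamma$ and $a$, after one integration by parts in (22) and (23). For the commutators, apply (20) to $(\nabla[\gamma(u)],v)$ at order $l-1$, to $(\nabla[a(u)],\Delta y)$ at order $m-1$, and to $(\nabla[a(u)],\nabla u)$ at order $s$.

Let $Q$ be the symmetric bilinear form with $Q(\xi,\xi)=a\,\mathrm{II}(\xi,\xi)+(D_pa\,\xi)\xi$. Put $\mathcal A(u)=a(\Delta u+F)+\overline Q$ and consider
$$d\bar u=\mathcal A(\bar u)\,dt+b_k(\bar u)\,dW_k,\qquad\bar u(0)=u_0.\tag{24}$$
Differentiating $a(c)\dot c$ along a geodesic $c$ shows that $Q(\xi,\xi)=(\nabla_\xi^Na)\xi+\mathrm{II}(\xi,a\xi)$ for tangent $\xi$. By (3), equation (24) coincides with (2) for $N$-valued maps.

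On bounded sets of $H^s$, the operator $-a(u)\Delta:H^{s+1}\to H^{s-1}$ is Lipschitz in $u$. It is also coercive, by (22) with $s$ in place of $m$. The remaining drift and the noise are Lipschitz on bounded sets, with values in $H^{s-1}$ and $\ell^2(H^s)$ respectively.

Under these conditions, [AV, Theorem 3.3] gives a unique maximal solution $\bar u\in C([0,\zeta);H^s)\cap L^2_{\rm loc}([0,\zeta);H^{s+1})$. It also states that $\sup_{t<\zeta}\|\bar u\|_s^2+\int_0^\zeta\|\bar u\|^2_{s+1}=\infty$ almost surely on $\{\zeta<\infty\}$. The convergence proved below shows that $\bar u$ takes values in $N$.

### 6.2 Stopping times

Fix $R>\|u_0\|_s$ and set
$$T_R=T\wedge\inf\Big\{t:\|\bar u(t)\|_s^2+\int_0^t\|\bar u\|^2_{s+1}\ge R^2\Big\}.$$
Then $T_R<\zeta$, and $\mathbb P(T_R<T<\zeta)\to0$ as $R\to\infty$. It suffices to prove the assertions on $[0,T_R]$. Constants may now depend on $R$.

Let $(u,v)$ solve (19). Put $\mathcal N=\|u\|_s^2+\varepsilon^2(\|\nabla u\|_s^2+\|v\|_s^2)$ and
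$$\kappa=T_R\wedge\inf\big\{t:\ \|u\|_m\ge R+1,\ \text{ or }\ \|v\|_m\ge\varepsilon^{-1/2},\ \text{ or }\ \mathcal N\ge\varepsilon^{-1}\big\}.$$
Then $\kappa<\zeta_\varepsilon$. All estimates below are on $[0,\kappa]$. Write $V=1+\|v\|_m$ and $U=(1+\mathcal N)^{1/2}$. The letter $M$ denotes a continuous local martingale.

We use the following stochastic Gronwall lemma.

**(G)** Let $Y,\alpha,\beta,\delta\ge0$ satisfy $dY+\delta\,dt\le(\alpha Y+\beta)\,dt+dM$. If $Y(0)$ is bounded and $\int_0^\kappa(\alpha+\beta)=O_{\mathbb P}(1)$, then $\sup_{t\le\kappa}Y+\int_0^\kappa\delta=O_{\mathbb P}(1)$.

To prove it, stop when $\int(\alpha+\beta)$ reaches $\lambda$. Then apply the maximal inequality to the nonnegative local supermartingale $e^{-\int\alpha}(Y+\int\delta)+\lambda-\int\beta$, and let $\lambda\to\infty$.

### 6.3 The velocity

The definition of $\kappa$ gives $\|\varepsilon\Gamma\|_m\le C\varepsilon(U+V^2)\le C$. By (21), the embedding $H^{m-1}\subset L^\infty$ and interpolation,
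$$\langle v,\gamma v\rangle_m\ge\tfrac{\gamma_0}2\|v\|_m^2-C\|v\|^2.$$
So for a large constant $A$, the Hilbert norm $|v|_*^2=\|v\|_m^2+A\|v\|^2$ satisfies $(v,\gamma v)_*\ge c|v|_*^2$.

Let $\Psi=\exp(c_0|v|_*^2)$ with $c_0$ small. Itô's formula gives
$$d\Psi\le\varepsilon^{-2}c_0\Psi\,(C-c|v|_*^2)\,dt+dM\le\varepsilon^{-2}(C'-\Psi)\,dt+dM.$$
Hence $\mathbb E\int_0^\kappa\Psi\le C$, and $\mathbb E\Psi\le C\varepsilon^{-2}$ at every stopping time bounded by $\kappa$. The latter gives $\mathbb P(\sup_{t\le\kappa}\Psi\ge\varepsilon^{-3})\le C\varepsilon$. Therefore
$$\int_0^\kappa V^qdt=O_{\mathbb P}(1)\ \text{ for all }q<\infty,\qquad\sup_{t\le\kappa}V=O_{\mathbb P}(|\log\varepsilon|^{1/2}).\tag{25}$$

### 6.4 The high norm

The first corrector of [CD] satisfies
$$d(u+\varepsilon av)=\big[a(\Delta u+F)+Q(v,v)\big]dt+b_kdW_k.\tag{26}$$
For a large constant $K$, set
$$\mathcal E=\|u\|_s^2+2\varepsilon\langle u,av\rangle_s+K\varepsilon^2\big(\|\nabla u\|_s^2+\|v\|_s^2\big).$$
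The Moser inequalities give
$$\|av\|_s\le C(\|v\|_s+V\|u\|_s),\qquad\|F\|_s+\|aF\|_s\le C(1+\|u\|_{s+1}),$$
$$\|Q(v,v)\|_s+\|\mathrm{II}(v,v)\|_s\le CV(\|v\|_s+VU).$$
Since $\varepsilon V\le2\varepsilon^{1/2}$, we have $\mathcal E\ge\mathcal N/2$ for large $K$ and small $\varepsilon$.

By (19) and (26), $d\mathcal E=(I_1+KI_2)\,dt+dM$, where
$$I_1=2\langle v,av\rangle_s+2\langle u,a\Delta u+aF+Q(v,v)\rangle_s,$$
$$I_2=-2\langle v,\gamma v\rangle_s+2\varepsilon\langle v,F+\mathrm{II}(v,v)\rangle_s+\sum_k\|\sigma_k\|_s^2.$$
To justify this, project $u$, $v$ and $av$ onto finitely many Fourier modes and pass to the limit. The terms pairing $v$ with $\Delta u$ cancel before the limit is taken.

Use (21), (23), the bounds above, $\varepsilon\|u\|_{s+1}\le CU$, and interpolation for $\|v\|_{s-1}$. For small $\varepsilon$, we obtain
$$I_1\le C\|v\|_s^2+CV^2U^2,\qquad I_2\le-\gamma_0\|v\|_s^2+CV^2U^2,$$
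with $C$ independent of $K$. For large $K$, it follows that
$$d\mathcal E+\|v\|_s^2dt\le CV^2(1+\mathcal E)\,dt+dM.$$
By (G) and (25),
$$\sup_{t\le\kappa}\mathcal N+\int_0^\kappa\|v\|_s^2dt=O_{\mathbb P}(1).\tag{27}$$

### 6.5 The error

The second corrector is $\Pi(\xi,\xi')=\int_0^\infty Q(e^{-r\gamma}\xi,e^{-r\gamma}\xi')\,dr$. It satisfies $2\Pi(\gamma\xi,\xi)=Q(\xi,\xi)$ and $\Pi(\sigma_k,\sigma_k)=\overline Q$. Put $g=av+\varepsilon\Pi(v,v)$. By (19) and (26),
$$d(u+\varepsilon g)=\big[\mathcal A(u)+\varepsilon R_1\big]dt+\big[b_k(u)+2\varepsilon\Pi(v,\sigma_k)\big]dW_k,$$
where $R_1=(D_p\Pi\,v)(v,v)+2\Pi(v,\Gamma)$. The Moser inequalities give
$$\|g\|_m\le CV,\qquad\|g\|_{m+1}\le C(\|v\|_s+VU),\qquad\|R_1\|_m\le CV^3U.$$

Let $y=u+\varepsilon g-\bar u$, so that $\|y(0)\|_m\le C\varepsilon$. The space $H^{m-1}$ is an algebra, $\|u\|_m\le R+1$ and $\|\bar u\|_{m+1}\le R$. Hence
$$\|\mathcal A(u)-\mathcal A(\bar u)-a(u)\Delta y\|_{m-1}\le C\big(\|y\|_m+\varepsilon\|g\|_{m+1}\big).$$
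The noise coefficient of $y$ has $\ell^2(H^m)$ norm at most $C(\|y\|_m+\varepsilon V)$. Itô's formula, (22) and Young's inequality give
$$d\|y\|_m^2\le C\big[\|y\|_m^2+\varepsilon^2(\|v\|_s^2+V^6U^2)\big]dt+dM.$$
Apply (G) to $\varepsilon^{-2}\|y\|_m^2$, using (25) and (27). This gives $\sup_{t\le\kappa}\|y\|_m=O_{\mathbb P}(\varepsilon)$. Since
$$\|u-\bar u\|_m\le\|y\|_m+C\varepsilon V,$$
both rates of Theorem 2 hold on $[0,\kappa]$, by (25).

It remains to remove the stopping. The uniform rate and $\|\bar u\|_m\le R$ show that $\|u\|_m$ reaches $R+1$ on $[0,\kappa]$ with probability tending to zero. Estimates (25) and (27) give the same conclusion for the other two thresholds. Hence $\mathbb P(\kappa=T_R)\to1$. Since $\kappa<\zeta_\varepsilon$, letting $R\to\infty$ completes the proof. ∎
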